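\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bt}{\mathbf t}
\newcommand{\sw}{\mathfrak{sw}}
\newcommand{\nsw}{\overline{\mathfrak{sw}}}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tors}{Tors}
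\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Char}{Char}

\title{Surgery formulae for the Seiberg--Witten invariant of arbitrary 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a cobordism made of 2--handles between two rational homology spheres. We build a multivariable series from the Reidemeister--Turaev torsion of the exterior of the attaching link. If $W$ is negative definite then, after handle slides, the periodic constant of this series is the difference of the normalized Seiberg--Witten invariants of the two ends, for every spin$^c$--structure of $W$. For negative definite plumbing trees this is the surgery formula of L\'aszl\'o, Nagy and N\'emethi. We deduce it from a residue formula which holds in every signature. Both formulae have versions for 3--manifolds with positive first Betti number.
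\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A surgery formula expresses the change of a 3--manifold invariant in terms of the link along which the surgery is made. For the Seiberg--Witten invariant of rational homology spheres, the classical formulae \cite{MW,OS,Ru1} concern a knot. They relate three fillings of its exterior, and in general they add up several spin$^c$--structures.

Singularity theory has suggested a formula of another kind. Let $\cT$ be a connected negative definite plumbing tree, and let $I$ be a nonempty set of vertices. L\'aszl\'o, Nagy and N\'emethi \cite{LNN} compared the plumbed manifolds $M(\cT)$ and $M(\cT\setminus I)$, one spin$^c$--structure at a time. They proved that the normalized Seiberg--Witten invariants differ by the periodic constant of the topological Poincar\'e series of $\cT$, reduced to the variables of $I$. The cases of one vertex, of all vertices, and of the set of nodes go back to \cite{BN}, \cite{Ne} and \cite{LN}. Later the periodic constant was turned into a finite sum by a duality theorem \cite{LNN2}, which was extended in \cite{CLMN}.

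All these results are confined to negative definite trees, and their proofs use the product form of the series. The authors of \cite{LNN} point out that they know of no extension to arbitrary 3--manifolds, and we are not aware of a later one. The present paper gives such an extension.

Let $W$ be the cobordism from $Y_0$ to $Y$ defined by a framed link in $Y_0$ with $n$ components, where $Y_0$ and $Y$ are rational homology spheres. Let $\mu_v$ and $\lambda_v$ be the meridians and the framing longitudes. A spin$^c$--structure $\sigma$ of $W$ normalizes the torsion $\tau$ of the link exterior. Our substitute for the reduced Poincar\'e series is
\[
Z=\tau\Big/\prod_v(1-\bt^{\mu_v}).
\]
We prove the following.

(1) Assume that $W$ is negative definite, and that the linking numbers are nonnegative and define a connected graph. Let $Z^L$ be the part of $Z$ supported on the lattice spanned by the $\lambda_v$. Then (Theorem \ref{th:pc})
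\[
\sw_\sigma(Y)-\sw_\sigma(Y_0)+\frac{c_1(\sigma)^2+n}{8}=-\pc(Z^L).
\]
The condition on the linking numbers can always be achieved by handle slides. So the formula of \cite{LNN} holds for \emph{every} negative definite 2--handle cobordism between rational homology spheres.

(2) In the same setting, the counting function of $Z^L$ satisfies an exact identity for all $\sigma$, whose correction terms vanish in an explicit range (Theorem \ref{th:exact}). This extends the dualities of \cite{LNN2,CLMN} as well.

(3) Let $W$ have any signature, and assume that the surgeries on all sublinks are rational homology spheres. This too can be achieved by handle slides. Then the alternating sum of their normalized Seiberg--Witten invariants is the global Grothendieck residue of $\tau$ with respect to the $n$ functions $(1-\bt^{\mu_v})(1-\bt^{\lambda_v})$. This is Theorem \ref{th:main}, from which (1) and (2) follow.

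(4) The same formulae hold, without the quadratic term, when the surgeries on all sublinks have the same positive first Betti number (Theorem \ref{th:b1}).

We rely on Nicolaescu's identification of the Seiberg--Witten invariant \cite{Ni}, on Turaev's theory of torsion \cite{T1,T3}, and on Walker's formula for knots \cite{Wa}. It is not new that the Alexander polynomials of a surgery link and of its sublinks determine the invariant: this follows by combining \cite{Ni} with the separate formulae of Turaev \cite{T3} and Lescop \cite{Le}. What is new is that the torsion, the Casson--Walker invariant and the term $c_1^2$ combine into one residue, and that in the definite case the result is the periodic constant of one series.

Several ideas come from earlier work. For knots we separate the pole at the trivial character from the other poles, as Braun and N\'emethi \cite{BN} do for plumbings. Modified counting functions are taken from \cite{LSz,LNN}, and \cite{LSz} already studies them by residues. Similar alternating sums over sublinks compute the $h$--function of an L--space link \cite{GN}. Lemma \ref{lem:exp} is an instance of the Gelfond--Khovanskii formula \cite{GK}.

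\subsection{}
Section \ref{s:prel} fixes conventions and states the results that we quote. Section \ref{s:main} contains the new statements. In section \ref{s:res} we prove a surgery formula for residues, and in section \ref{s:proof} we deduce Theorem \ref{th:main}. Section \ref{s:count} passes from residues to counting functions. Section \ref{s:appl} recovers the plumbed case and gives examples. The last section deals with positive first Betti number.

\section{Preliminaries}\label{s:prel}

\subsection{Framed links. Surgery manifolds.}\label{ss:links}
Let $\cL=\bigcup_{v\in\cV}\cL_v$ be an oriented framed link in $S^3$ with linking matrix $B$. The group $L'=H_1(S^3\setminus\cL)$ is freely generated by the meridians $\mu_v$. The framing longitudes are $\lambda_v=\sum_wB_{vw}\mu_w$, and we put $E_v=-\lambda_v$.

For $A\subset\cV$ let $\cL_A$ be the corresponding sublink and $B_A$ its linking matrix. Let $X_A$ be the trace of the surgery on $\cL_A$, and $M_A=\partial X_A$. Put $\varepsilon_A=(-1)^{b_+(X_A)}$.

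A \emph{pair} $(A,I)$ consists of two disjoint subsets of $\cV$. It defines a framed link $\cL_I\subset M_A$, with exterior $N_{A,I}$, and a cobordism $W_{A,I}$ from $M_A$ to $M_{A\cup I}$. Every framed link in a closed connected oriented 3--manifold arises in this way. We write
\[
G=G_{A,I}=H_1(N_{A,I})=L'/\langle\lambda_v\ (v\in A),\ \mu_v\ (v\notin A\cup I)\rangle .
\]
Thus $G_{A\cup v,I\setminus v}=G/\langle\lambda_v\rangle$ and $G_{A,I\setminus v}=G/\langle\mu_v\rangle$ for $v\in I$. We regard $\C[G]$ as the ring of regular functions on $\widehat G=\mathrm{Hom}(G,\C^*)$, with $\bt^g(\chi)=\chi(g)$.

If $\det B_A\ne0$ then $\{\mu_v\}_{v\in I}$ is a basis of $G\otimes\Q$, and there $\lambda_v=\sum_{w\in I}\Lambda_{vw}\mu_w$ for $v\in I$. The matrix
\[
\Lambda=B_I-B_{IA}B_A^{-1}B_{AI}
\]
is the rational linking matrix of $\cL_I$ in $M_A$, and the intersection form of $W_{A,I}$. We call the pair \emph{admissible} if $M_{A\cup J}$ is a rational homology sphere for every $J\subset I$. Equivalently, $\det B_A$ and all principal minors $\det\Lambda_J$ are nonzero. In this case $|H_1(M_{A\cup J})|=|\det\Lambda_J|\cdot|H_1(M_A)|$.

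\subsection{Seiberg--Witten invariants.}
Let $\Char$ be the set of all $c=\sum_vc_v\mu_v\in L'$ with $c_v\equiv B_{vv}\pmod 2$. Each $c\in\Char$ defines a spin$^c$--structure $\sigma_c$ on $X_\cV$, whose Chern class takes the value $c_v$ on the $v$--th handle. We keep the notation $\sigma_c$ for its restrictions. Every spin$^c$--structure of $W_{A,I}$ is such a restriction.

For a rational homology sphere $M$ let $\cw(M)$ be half of Walker's invariant, that is, Lescop's invariant divided by $|H_1(M)|$. Let $\tau(M,\sigma)\in\Q[H_1(M)]$ be the Reidemeister--Turaev torsion \cite{T1}, and put
\begin{equation}\label{eq:T}
T_\sigma(M)=\frac1{|H_1(M)|}\sum_{\chi\ne1}\tau(M,\sigma)(\chi).
\end{equation}
With the sign convention of \cite{BN,LNN}, Nicolaescu's theorem \cite{Ni} reads
\begin{equation}\label{eq:Nic}
\sw_\sigma(M)=\cw(M)-T_\sigma(M).
\end{equation}
If $\det B_A\neq0$, let $c_A^2$ be the square of $c_1(\sigma_c)$ on $X_A$. The \emph{normalized Seiberg--Witten invariant} is
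\[
\nsw_A(c)=-\sw_{\sigma_c}(M_A)-\frac{c_A^2-\sign(X_A)}8 .
\]
We have $\nsw_\emptyset=0$, and $\nsw_A(-c)=\nsw_A(c)$ by conjugation symmetry.

\subsection{The torsion of the link exterior.}
Fix any pair $(A,I)$ and $c\in\Char$. The class
\[
k=\sum_{v\in A\cup I}(\mu_v+\lambda_v)-c\ \in\ H_1(S^3\setminus\cL_{A\cup I})
\]
is a charge in the sense of \cite[\S1.6]{T3}. It is the Chern class of a unique Euler structure on the exterior of $\cL_{A\cup I}$. This exterior also has a canonical homology orientation \cite[\S3.1]{T3}. Gluing in the solid tori with cores $\mu_v$, $v\in A$, we get an induced Euler structure $e$ and an induced homology orientation $\omega$ of $N_{A,I}$ \cite[\S\S1.5, 3.2]{T3}. Using Turaev's refined maximal abelian torsion we define
\begin{equation}\label{eq:tau}
\tau_{A,I}(c)=(-1)^{|I|+1}\varepsilon_A\cdot\tau(N_{A,I},e,\omega),\qquad \tau_{\emptyset,\emptyset}=0 .
\end{equation}
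For $v\in I$ put $\eta_v=\varepsilon_A\varepsilon_{A\cup v}$. If the pair is admissible then $\eta_v=-\sgn\Lambda_{vv}$. In this normalization Turaev's results take the following form.

\begin{fact}\label{f:tors}
{\rm(T1)} $\tau_{A,I}(c+2g)=\bt^{-g}\,\tau_{A,I}(c)$ for $g\in L'$.

{\rm(T2)} $\tau_{A,I}(c)$ is a rational function on $\widehat G$, regular at every $\chi\neq1$. If $\mathrm{rank}\,G\ge2$ it belongs to $\Z[G]$. If $\mathrm{rank}\,G=1$ then $(1-\bt^g)^2\tau_{A,I}(c)\in\Z[G]$ for all $g\in G$.

{\rm(T3)} For $v\in I$ the following identities hold at a character $\chi\in\widehat G$:
\begin{align*}
\tau_{A,I}(c)&=\eta_v(1-\bt^{\mu_v})\,\tau_{A\cup v,I\setminus v}(c)&&\text{if }\chi(\lambda_v)=1\ne\chi(\mu_v),\\
\tau_{A,I}(c)&=(1-\bt^{\lambda_v})\,\tau_{A,I\setminus v}(c)&&\text{if }\chi(\mu_v)=1\ne\chi(\lambda_v).
\end{align*}

{\rm(T4)} If $\det B_A\ne0$ then $\tau_{A,\emptyset}(c)=\tau(M_A,\sigma_c)$.

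{\rm(T5)} If $I\neq\emptyset$ then $\tau_{\emptyset,I}(c)=(-1)^{|I|}\,\bt^{k/2}\,\nabla_{\cL_I}(\{\bt^{\mu_v/2}\}_{v\in I})$, where $\nabla$ is the Conway function.
\end{fact}

For (T1) and (T2) see \cite{T1} and \cite[\S7]{T3}, and for (T5) see \cite[\S8]{T3}. Property (T3) is the Torres formula for torsions \cite[\S5]{T3}: gluing in a solid torus with core $h$ divides the torsion by $\bt^h-1$. It applies because induced Euler structures and homology orientations are transitive and compatible with passing to sublinks \cite[\S\S1, 3]{T3}. For (T4), the induced homology orientation of $M_A$ is $-\varepsilon_A$ times the canonical one \cite[Appendix 2]{T3}, and the charge $k$ corresponds to the Chern vector $c$ by \cite[Claim 3.1]{DM}. The material of \cite{T3} is also contained in the book \cite{T4}.

\subsection{Knots. Walker's formula.}\label{ss:knots}
Let $(A,\{v\})$ be admissible, so that $G$ has rank one. Let $\deg:G\to\Z$ be the epimorphism with $\deg\mu_v>0$, and put
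\[
a=\deg\mu_v,\qquad b=\deg\lambda_v,\qquad\kappa=\deg c .
\]
Then $\Lambda_{vv}=b/a$ and $|H_1(M_A)|=a\,|\Tors G|$. Splitting off $B_A$ from $B_{A\cup v}$ over $\Q$ gives
\begin{equation}\label{eq:square}
c_{A\cup v}^2-c_A^2=\frac{\kappa^2}{ab},\qquad \sign(X_{A\cup v})-\sign(X_A)=\sgn b .
\end{equation}

Let $\Delta(x)$ be the Alexander polynomial of $N_{A,v}$, normalized by $\Delta(x^{-1})=\Delta(x)$ and $\Delta(1)=1$. The identity component of $\widehat G$ has a coordinate $x$ with $\bt^g=x^{\deg g}$. On it the torsion is the Milnor torsion:
\begin{equation}\label{eq:Milnor}
\tau_{A,v}(c)=-|\Tors G|\cdot x^{(a+b-\kappa)/2}\,\frac{\Delta(x)}{x^{1/2}-x^{-1/2}} .
\end{equation}
The power of $x$ is fixed by duality, since $e$ has Chern class $\mu_v+\lambda_v-c$ by \cite[(1.5.c)]{T3}. To check the sign, note that both $\varepsilon_A\omega$ and $([pt],\mu_v)$ induce on $M_A$ the opposite of the canonical homology orientation \cite[(3.2.b), Appendix 2]{T3}. Hence they agree. For $([pt],\mu_v)$ one has $(1-x)\tau\to|\Tors G|$ as $x\to1$ \cite[\S4]{T1}.

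Choose a basis $\alpha,\beta$ of $H_1(\partial N_{A,v})$ such that $d\beta$ generates the kernel of the map to $G$, and
\[
\mu_v=a'\alpha+a''\beta,\qquad\lambda_v=b'\alpha+b''\beta,\qquad a=da',\quad b=db',\quad a'b''-a''b'=1 ,
\]
with $d>0$. Walker's formula \cite{Wa} states that
\[
2\cw(M_{A\cup v})-2\cw(M_A)=s(a'',a')-s(b'',b')+\frac{d^2-1}{12ab}+\frac{\Delta''(1)}{ab}.
\]
Here $s$ is the Dedekind sum, with $s(q,-p)=-s(q,p)$. We have $s(a'',a')=-\sgn(b)\,s(|b'|,a')$ and $s(b'',b')=\sgn(b)\,s(a',|b'|)$. So Dedekind reciprocity turns the formula into
\begin{equation}\label{eq:Walker}
\cw(M_{A\cup v})-\cw(M_A)=\frac{\sgn b}8-\frac{a^2+b^2+1}{24ab}+\frac{\Delta''(1)}{2ab}.
\end{equation}

\subsection{Periodic constants.}
Let $S=\sum_ls(l)\bt^l$ be a series on a lattice with a fixed basis, ordered coordinatewise. Its \emph{counting function} is $l_0\mapsto\sum_{l\not\ge l_0}s(l)$, provided that these sums are finite. Suppose that it agrees with a quasipolynomial on a translate of a top--dimensional cone $\mathcal K$. The value of this quasipolynomial at $0$ is the \emph{periodic constant} $\pc^{\mathcal K}(S)$ \cite{LN}.

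\subsection{The surgery formula for plumbed manifolds.}\label{ss:plumb}
We use the notation of \cite{LNN}. Let $\cT$ be a connected negative definite plumbing tree with valencies $\delta_v$, antidual cycles $E_v^*$ and canonical cycle $K=-Z_K$. Let $\sum_xz^\cT(x)\bt^x$ be the Taylor expansion of $\prod_v(1-\bt^{E_v^*})^{\delta_v-2}$. For $l'$ in the dual lattice and a nonempty set $I$ of vertices put
\[
Q^\cT_I(l')=\sum_{[x]=[l'],\ x|_I\not\ge l'|_I}z^\cT(x),\qquad
\nsw^{\cT}(l')=-\sw_{[-l']*\sigma_{can}}(M(\cT))-\frac{(K+2l')^2+|\cV|}8 .
\]
Let $\cT_i$ be the components of $\cT\setminus I$, and $j_i^*$ the restrictions of the dual lattices.

\begin{thm}[{\cite[\S3]{LNN}}]\label{th:LNN}
If all the $E_v^*$--coefficients of $l'$ are sufficiently large, then
\[
Q^\cT_I(l')=\nsw^\cT(l')-\sum_i\nsw^{\cT_i}(j_i^*l').
\]
Let $r_h$ be the representative of $h\in H_1(M(\cT))$ with coordinates in $[0,1)$. Then the periodic constant of the reduced series $Z_h(\bt_I)$ is the value of the right hand side at $l'=r_h$.
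\end{thm}

We do not use this theorem. It is recovered in section \ref{s:appl}.

\section{The main results: surgery formulae for arbitrary links}\label{s:main}

\subsection{}
We begin with the statement which is closest to Theorem \ref{th:LNN}. Let $\det B_A\ne0$ and $I\ne\emptyset$. We call $(A,I)$ a \emph{Stieltjes pair} if
\begin{itemize}
\item $\Lambda$ is negative definite,
\item $\Lambda_{vw}\ge0$ for $v\ne w$, and
\item the graph on $I$ with an edge $vw$ whenever $\Lambda_{vw}>0$ is connected.
\end{itemize}
These conditions involve only linking numbers. The graph may have cycles, and $M_A$ is any rational homology sphere.

A Stieltjes pair is admissible. As for resolution graphs, all entries of $(-\Lambda)^{-1}$ are positive. That is, each $\mu_v$ has positive coordinates in the basis $\{E_w\}_{w\in I}$ of $G\otimes\R$. Put
\[
L_I=\Z\langle E_v\rangle_{v\in I}\subset G,\qquad \cS=\R_{\ge0}\langle\mu_v\rangle_{v\in I}\subset G\otimes\R,\qquad
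Z_{A,I}(c)=\frac{\tau_{A,I}(c)}{\prod_{v\in I}(1-\bt^{\mu_v})} .
\]
By (T2) we can expand $Z_{A,I}(c)=\sum_{g\in G}z_c(g)\bt^g$ in increasing powers of the $\bt^{\mu_v}$. We define
\[
Z^L_{A,I}(c)=\sum_{l\in L_I}z_c(l)\bt^l,\qquad Q_{A,I}(c)=\sum_{l\in L_I,\ l\not\ge0}z_c(l).
\]
The last sum is finite, because the support lies in a translate of $\cS$. By (T1), the counting function of $Z^L_{A,I}(c)$ is $l\mapsto Q_{A,I}(c+2l)$.

\begin{thm}\label{th:pc}
For every Stieltjes pair and every $c\in\Char$, the series $Z^L_{A,I}(c)$ has a periodic constant in the cone $\cS$, and
\[
\nsw_{A\cup I}(c)-\nsw_A(c)=\pc^{\cS}\big(Z^L_{A,I}(c)\big).
\]
\end{thm}

\begin{example}
(1) If $\cL$ is the link of a negative definite plumbing tree and $A=\cV\setminus I$, this is the formula of \cite{LNN}; see \ref{ss:recover}.

(2) If $A=\emptyset$, it extends N\'emethi's theorem \cite{Ne} from plumbing links to all negative definite links in $S^3$ with nonnegative linking numbers and connected linking graph. For a knot in $S^3$ it amounts to the familiar formula in terms of the torsion coefficients of the Alexander polynomial, cf.\ \cite{Ru2}.

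(3) Some hypothesis on the linking numbers is needed. A split link in $S^3$ has $\tau=0$, while the left hand side grows quadratically in $c$.
\end{example}

\subsection{}\label{ss:residue}
Theorem \ref{th:pc} comes from an identity which needs no definiteness. Let $(A,I)$ be admissible. On $\widehat G$, which is a disjoint union of complex tori of dimension $|I|$, consider
\[
f_v=(1-\bt^{\mu_v})(1-\bt^{\lambda_v})\quad(v\in I),\qquad
\Omega_{A,I}=\frac1{|H_1(M_A)|}\bigwedge_{v\in I}d\log\bt^{\mu_v}.
\]
The common zeros of the $f_v$ are the characters of the finite groups $H_1(M_{A\cup J})$, $J\subset I$. For $F\in\C[G]$ we sum the local Grothendieck residues \cite[Ch.~5]{GH} over these zeros:
\[
\cR_{A,I}(F)=\sum_\chi\mathrm{Res}_\chi\begin{bmatrix}F\,\Omega_{A,I}\\ \{f_v\}_{v\in I}\end{bmatrix}.
\]
The same order of $I$ is used in both rows, so its choice does not matter. If $I=\emptyset$, this is the mean of $F$ over $\widehat G$, that is, the coefficient of $\bt^0$. If $I=\{v\}$, it is the sum of the ordinary residues of $F\,\Omega_{A,v}/f_v$, and then we allow $F$ to have a pole at $\chi=1$. Put
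\[
R_{A,I}(c)=\cR_{A,I}(\tau_{A,I}(c)).
\]

\begin{thm}\label{th:main}
For every admissible pair with $I\neq\emptyset$ and every $c\in\Char$,
\[
\sum_{J\subset I}(-1)^{|I\setminus J|}\,\nsw_{A\cup J}(c)=R_{A,I}(c).
\]
\end{thm}

M\"obius inversion, started from either end of the cobordism, gives the following.

\begin{cor}\label{cor:mob}
For every admissible pair and every $c\in\Char$,
\[
\nsw_{A\cup I}(c)-\nsw_A(c)=\sum_{\emptyset\ne J\subset I}R_{A,J}(c)
=\sum_{\emptyset\ne J\subset I}(-1)^{|J|+1}R_{A\cup(I\setminus J),J}(c).
\]
\end{cor}

\subsection{}
Apart from definiteness in Theorem \ref{th:pc}, the hypotheses above restrict only the handle decomposition, not the cobordism.

\begin{prop}\label{prop:slide}
Let $W$ be a cobordism between rational homology spheres which consists of $n\ge1$ two--handles. Then $W=W_{A,I}$ for an admissible pair of some framed link. If $W$ is negative definite, the pair can be chosen to be Stieltjes.
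\end{prop}

\begin{proof}
Start with any presentation. The matrix $\Lambda$ is nondegenerate, and handle slides replace it by $g^T\Lambda g$ for any $g\in SL_n(\Z)$. The product of the principal minors of $g^T\Lambda g$ is a polynomial in $g$. It is nonzero at any $g\in SL_n(\Q)$ which diagonalizes $\Lambda$. Since $SL_n(\Z)$ is Zariski dense in $SL_n$, it is nonzero at some integral $g$.

If $\Lambda$ is negative definite, we modify a basis $x_1,\dots,x_n$ successively. At step $j$ choose $y\in\Z\langle x_1,\dots,x_{j-1}\rangle$ with $\Lambda(y,x_i)>0$ for all $i<j$, and add a large multiple of $y$ to $x_j$. In the end all off--diagonal entries are positive.
\end{proof}

\subsection{Counting functions.}\label{ss:exp}
Assume that $\Lambda$ is negative definite, and let $S\subset I$. The \emph{$S$--expansion} of a fraction whose denominator is a product of factors $1-\bt^{\mu_v}$ and $1-\bt^{\lambda_v}$ is obtained from
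\begin{equation}\label{eq:Sexp}
\begin{aligned}
\frac1{1-\bt^{\mu_v}}&=\sum_{m\ge0}\bt^{m\mu_v},&\frac1{1-\bt^{\lambda_v}}&=-\sum_{m\ge1}\bt^{mE_v}&&(v\notin S),\\
\frac1{1-\bt^{\mu_v}}&=-\sum_{m\ge1}\bt^{-m\mu_v},\qquad&\frac1{1-\bt^{\lambda_v}}&=\sum_{m\ge0}\bt^{-mE_v}&&(v\in S).
\end{aligned}
\end{equation}
These series can be multiplied, because the vectors $\mu_v,E_v$ $(v\notin S)$ and $-\mu_v,-E_v$ $(v\in S)$ lie in an open half--space. Otherwise there would be a nontrivial relation $\sum_v(x_v\mu_v+y_vE_v)=0$ with all $x_vy_v\ge0$. It gives $x=\Lambda y$ and $y^T\Lambda y\ge0$, hence $x=y=0$, a contradiction. We write $\CT_S$ for the coefficient of $\bt^0$ in the $S$--expansion.

Let $(A,I)$ be Stieltjes. The $\emptyset$--expansion of $Z_{A,I}(c)$ is the series used above, and the $I$--expansion is its expansion at infinity. We call $c$ \emph{dominant} if the expansion at infinity is supported in $-y-\cS$ for some real vector $y=\sum_{v\in I}y_vE_v$ with $0<y_v\le1$. For $|I|\ge2$ this says that the Newton polytope of $\tau_{A,I}(c)$ lies in $\sum_v\mu_v-y-\cS$.

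\begin{thm}\label{th:exact}
Let $(A,I)$ be a Stieltjes pair and $c\in\Char$.

{\rm(a)} One has
\[
\nsw_{A\cup I}(c)-\nsw_A(c)=Q_{A,I}(c)+\sum_{\emptyset\ne S\subset J\subset I}(-1)^{|S|+1}\,
\CT_S\frac{Z_{A\cup(I\setminus J),J}(c)}{\prod_{v\in J}(1-\bt^{\lambda_v})},
\]
where $\CT_S$ refers to the pair $(A\cup(I\setminus J),J)$.

{\rm(b)} If $c$ is dominant, every term of the last sum vanishes.

{\rm(c)} If $-c$ is dominant, then $\pc^\cS(Z^L_{A,I}(c))=Q_{A,I}(-c)$.
\end{thm}

\begin{remark}
For knots the degree bound in (b) is sharp. In this case dominance means that all exponents at infinity have negative degree. By (T1) we can choose $c$ so that $\bt^0$ occurs among the terms of top degree. The correction term in (a) is then the coefficient of this monomial, which is nonzero.
\end{remark}

\section{A surgery formula for residues}\label{s:res}

\subsection{}
Let $(A,I)$ be admissible, and order $I$ so that $v$ comes first. Since $|H_1(M_{A\cup v})|=|\Lambda_{vv}|\,|H_1(M_A)|$, we have
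\begin{equation}\label{eq:Omega}
\Omega_{A,I}=d\log\bt^{\mu_v}\wedge\Omega_{A,I\setminus v}=-\eta_v\,d\log\bt^{\lambda_v}\wedge\Omega_{A\cup v,I\setminus v}.
\end{equation}
Here the forms on the right are read on $\widehat G$ by their defining expressions. By the transformation law, a factor of $f_v$ can be cancelled against the numerator of a residue. The other factor defines a smooth hypersurface, and $d\log y/(1-y)$ has residue $-1$ at $y=1$. Hence, for $F\in\C[G]$,
\begin{equation}\label{eq:rules}
\cR_{A,I}\big((1-\bt^{\mu_v})F\big)=\eta_v\,\cR_{A\cup v,I\setminus v}(F),\qquad
\cR_{A,I}\big((1-\bt^{\lambda_v})F\big)=-\cR_{A,I\setminus v}(F).
\end{equation}
On the right $F$ is restricted to $\{\bt^{\lambda_v}=1\}$ and to $\{\bt^{\mu_v}=1\}$ respectively.

\subsection{}
We fix $c$ and omit it from the notation.

\begin{lemma}\label{lem:dec}
Let $(A,I)$ be any pair with $|I|\ge3$, and let $v\in I$. Assume that $\mu_v$ and $\lambda_v$ are linearly independent in $G\otimes\Q$. Then
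\[
\tau_{A,I}=\eta_v(1-\bt^{\mu_v})F'+(1-\bt^{\lambda_v})F''
\]
for some $F',F''\in\C[G]$ which restrict to $\tau_{A\cup v,I\setminus v}$ and to $\tau_{A,I\setminus v}$ respectively.
\end{lemma}

\begin{proof}
Each of the three exteriors has at least two boundary tori, hence $b_1\ge2$. By (T2) the three torsions are regular functions. Choose any lifts $F'$ and $F''$.

The smooth hypersurfaces $\{\bt^{\mu_v}=1\}$ and $\{\bt^{\lambda_v}=1\}$ have no common component, so the divisor of $f_v$ is reduced. By (T3), the difference of the two sides vanishes on a dense subset of this divisor. It is therefore a multiple of $f_v$. We absorb it by adding a multiple of $1-\bt^{\lambda_v}$ to $F'$.
\end{proof}

\begin{prop}\label{prop:skein}
Let $(A,I)$ be admissible, and let $v,w\in I$ be distinct with $\Lambda_{vw}\ne0$. Then
\[
R_{A,I}=R_{A\cup v,I\setminus v}-R_{A,I\setminus v}.
\]
\end{prop}

\begin{proof}
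Since $\Lambda_{vw}\ne0$, the classes $\mu_v$ and $\lambda_v$ are independent. If $|I|\ge3$, combine Lemma \ref{lem:dec} with \eqref{eq:rules}.

Let $I=\{v,w\}$. The curve $\{f_v=0\}$ is reduced, and it is the union of $\widehat G_{A\cup v,w}$ and $\widehat G_{A,w}$. A local residue is an integral over $\{|f_v|=\delta,\ |f_w|=\epsilon\}$. For $\delta\ll\epsilon$ this cycle is a tube around small circles, one on each local branch of the curve. Thus the local residue is the sum, over the branches, of the ordinary residues of the Poincar\'e residue of $\tau_{A,I}\,\Omega_{A,I}/(f_vf_w)$. By \eqref{eq:Omega} and (T3), this Poincar\'e residue is
\[
\tau_{A\cup v,w}\,\Omega_{A\cup v,w}/f_w\ \text{ on }\widehat G_{A\cup v,w},\qquad
-\tau_{A,w}\,\Omega_{A,w}/f_w\ \text{ on }\widehat G_{A,w}.
\]
Summing over the zeros of $f_w$ on the two curves gives the statement.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{s:proof}

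\subsection{}\label{ss:aux}
For an admissible pair with $I\ne\emptyset$ put
\[
D_{A,I}=R_{A,I}-\sum_{J\subset I}(-1)^{|I\setminus J|}\,\nsw_{A\cup J}.
\]
We have to show that this function on $\Char$ is zero. Proposition \ref{prop:skein} gives
\begin{equation}\label{eq:D}
D_{A,I}=D_{A\cup v,I\setminus v}-D_{A,I\setminus v}\qquad\text{if }\Lambda_{vw}\ne0\text{ for some }w\in I\setminus v .
\end{equation}

We will enlarge $\cL$ by \emph{auxiliary knots}. Given $g\in G_{A,I}$, add a component $\cL_w$ whose class in $N_{A,I}$ is $g$. This changes none of the objects attached to $(A,I)$, however $c$ is extended. The new linking numbers $\Lambda_{wv}$ $(v\in I)$ are the coordinates of $g$ in the basis $\{\mu_v\}_{v\in I}$. For $J\subset I$, the determinant $\det B_{A\cup J\cup w}$ is an affine function of the framing of $\cL_w$, with slope $\det B_{A\cup J}\ne0$. So we can choose the framing in such a way that $(A,I\cup w)$ is admissible.

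\subsection{}\label{ss:poles}
Assume that $I=\{v\}$. We use the notation of \ref{ss:knots} and go through the poles of $\tau_{A,v}(c)\,\Omega_{A,v}/f_v$.

Near the trivial character put $x=e^u$, so that $\Omega_{A,v}=du/|\Tors G|$. By \eqref{eq:Milnor} the form equals
\[
-\frac{e^{-\kappa u/2}\,\Delta(e^u)\,du}{8\sinh(u/2)\sinh(au/2)\sinh(bu/2)} .
\]
Since $\Delta(e^u)=1+\Delta''(1)u^2/2+\cdots$, its residue at $u=0$ is
\[
-\frac{\kappa^2}{8ab}-\frac{\Delta''(1)}{2ab}+\frac{a^2+b^2+1}{24ab}.
\]
By \eqref{eq:Nic}, \eqref{eq:square} and \eqref{eq:Walker}, this is
\[
\big(\nsw_{A\cup v}(c)-\nsw_A(c)\big)-\big(T_{\sigma_c}(M_{A\cup v})-T_{\sigma_c}(M_A)\big).
\]

If $\chi(\lambda_v)=1\ne\chi(\mu_v)$, the pole at $\chi$ is at most simple. By \eqref{eq:Omega}, (T3) and (T4), the residue is $\tau(M_{A\cup v},\sigma_c)(\chi)/|H_1(M_{A\cup v})|$. In the same way, if $\chi(\mu_v)=1\ne\chi(\lambda_v)$, the residue is $-\tau(M_A,\sigma_c)(\chi)/|H_1(M_A)|$. These are the corresponding terms of $T_{\sigma_c}(M_{A\cup v})-T_{\sigma_c}(M_A)$ in \eqref{eq:T}.

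Hence $D_{A,v}$ receives contributions, from residues and from \eqref{eq:T}, only at the characters in the finite set
\[
\Xi=\{\chi\in\widehat G:\ \chi\ne1,\ \chi(\mu_v)=\chi(\lambda_v)=1\}.
\]
By (T1), for fixed $c$ there are polynomials $p_\chi$ such that
\begin{equation}\label{eq:spec}
D_{A,v}(c+2l')=\sum_{\chi\in\Xi}\chi(l')^{-1}\,p_\chi(\deg l')\qquad(l'\in L').
\end{equation}

\subsection{}
We show that every $p_\chi$ is zero. Fix $\chi\in\Xi$, and choose $g\in G$ with $\chi(g)\ne1$. Replacing $g$ by $g+\mu_v$ if necessary, we may assume that $\deg g\ne0$. Add an auxiliary knot $\cL_w$ in the class $g$. Then $\Lambda_{vw}\neq0$, and $\chi(\lambda_w)\ne1$ when $\chi$ is viewed as a character of the enlarged lattice $L'$.

Apply \eqref{eq:D} to $(A,\{v,w\})$, once at $v$ and once at $w$. This gives
\[
D_{A,v}=D_{A\cup w,v}-D_{A\cup v,w}+D_{A,w}.
\]
By \ref{ss:poles}, all four terms are exponential polynomials on the enlarged lattice. Every character which occurs on the right is trivial on $\lambda_w$. For the first term this holds because $\lambda_w=0$ in $G_{A\cup w,v}$. For the other two it is part of \eqref{eq:spec}, applied to the knot $\cL_w$.

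Distinct characters of a lattice are linearly independent over the polynomial functions. Hence $p_\chi=0$. This proves the theorem for $|I|=1$.

\subsection{}
Let $n\ge2$, and assume the theorem for all links and all admissible pairs with $1\le|I|<n$. By \eqref{eq:D} it holds for the admissible pairs with $|I|=n$ whose matrix $\Lambda$ is not diagonal.

Assume that $|I|=n$ and that $\Lambda$ is diagonal. Choose distinct $u,v\in I$, and add an auxiliary knot $\cL_w$ in the class $\mu_u+\mu_v$. Put $I'=(I\setminus u)\cup w$. Applying \eqref{eq:D} to $(A,I\cup w)$ at $w$ and at $u$, we get
\[
D_{A\cup w,I}-D_{A,I}=D_{A\cup u,I'}-D_{A,I'}.
\]
All four pairs have $n$ components. The linking number of $\cL_u$ and $\cL_v$ in $M_{A\cup w}$ is $-1/\Lambda_{ww}\ne0$. The linking number of $\cL_v$ and $\cL_w$ is $1$ in $M_A$, and also in $M_{A\cup u}$, because $\Lambda_{uv}=0$. So the three terms other than $D_{A,I}$ vanish by the non--diagonal case. Hence $D_{A,I}=0$. \qed

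\section{The proof of Theorems \ref{th:pc} and \ref{th:exact}}\label{s:count}

\subsection{}
We first write the residue in terms of the expansions of \ref{ss:exp}. Formulae of this type are due to Gelfond and Khovanskii \cite{GK}. We need the precise coefficients, so we give a direct proof.

\begin{lemma}\label{lem:exp}
Let $\Lambda$ be negative definite and $I\ne\emptyset$. If $F\in\C[G]$ or $F=\tau_{A,I}(c)$, then
\[
\cR_{A,I}(F)=\sum_{S\subset I}(-1)^{|I\setminus S|}\,\CT_S\frac F{\prod_{v\in I}f_v}.
\]
\end{lemma}

\begin{proof}
Let $I=\{v\}$. Each component of $\widehat G$ is a copy of $\C^*$. The residues of $F\,\Omega_{A,v}/f_v$ at the points $0$ add up to $\CT_\emptyset(F/f_v)$, and those at the points $\infty$ add up to $-\CT_I(F/f_v)$. So the statement is the residue theorem.

Let $|I|\ge2$, so that $F\in\C[G]$. For $\theta\in(\C^*)^I$ replace $f_v$ on both sides by $f_v^\theta=(1-\bt^{\mu_v})(1-\theta_v\bt^{\lambda_v})$. The common zeros form the finite cosets
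\[
\Sigma_J=\{\theta_v\bt^{\lambda_v}=1\ (v\in J),\ \ \bt^{\mu_v}=1\ (v\notin J)\},\qquad J\subset I,
\]
which move continuously with $\theta$. By the continuity principle for residues \cite[Ch.~5]{GH}, the left hand side is continuous in $\theta$. The right hand side is a Laurent polynomial in $\theta$. Hence we may assume that $\theta$ is generic.

Then exactly one factor of each $f_v^\theta$ vanishes at any common zero. Indeed, the subgroup $\{\bt^{\mu_v}=1\ (v\in U)\}$ has dimension $|I|-|U|$, so more than $|I|-|U|$ generic equations $\theta_v\bt^{\lambda_v}=1$ have no solution on it. By the Nullstellensatz, the $f_v^\theta$ and the functions
\[
h_J=\prod_{v\in J}(1-\bt^{\mu_v})\prod_{v\notin J}(1-\theta_v\bt^{\lambda_v}),\qquad J\subset I,
\]
generate the unit ideal. Both sides vanish on the multiples of $f_v^\theta$; on the right the terms of $S$ and $S\cup v$ cancel.

It remains to consider $F=h_J\,\bt^g$. As in \eqref{eq:rules}, where now all $\eta_v=1$, the left hand side is $(-1)^{|I\setminus J|}$ times the mean of $\bt^g$ over $\Sigma_J$. The right hand side is the coefficient of $\bt^0$ in
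\[
(-1)^{|I\setminus J|}\,\bt^g\prod_{v\in J}\Big(\sum_{m\in\Z}\theta_v^m\bt^{m\lambda_v}\Big)\prod_{v\notin J}\Big(\sum_{m\in\Z}\bt^{m\mu_v}\Big).
\]
If $-g=\sum_{v\in J}m_v\lambda_v+\sum_{v\notin J}m_v\mu_v$ with integers $m_v$, both equal $(-1)^{|I\setminus J|}\prod_{v\in J}\theta_v^{m_v}$. Otherwise both are zero.
\end{proof}

\subsection{Reduction of variables.}
From now on $(A,I)$ is a Stieltjes pair and $P=-\Lambda$. For $\emptyset\ne J\subset I$ put $U=I\setminus J$ and $Z_J=Z_{A\cup U,J}(c)$. Consider the projection
\[
\pi:G\to G_{A\cup U,J}=G/\langle E_u\rangle_{u\in U}.
\]

\begin{lemma}\label{lem:red}
The pair $(A\cup U,J)$ is Stieltjes, and its cone is $\pi(\cS)$. The substitution $\bt^g\mapsto\bt^{\pi(g)}$ takes the expansions of $Z_{A,I}(c)$ at the origin and at infinity to those of $Z_J$. If $c$ is dominant for $(A,I)$, then it is dominant for $(A\cup U,J)$.
\end{lemma}

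\begin{proof}
The matrix $P_{UU}$ is positive definite with nonpositive off--diagonal entries, so $P_{UU}^{-1}$ has nonnegative entries. For the new pair, $P$ is replaced by $P_{JJ}-P_{JU}P_{UU}^{-1}P_{UJ}$. This matrix is positive definite, and its off--diagonal entries are nonpositive. Its inverse $(P^{-1})_{JJ}$ has positive entries, so its graph is connected. The relations $E_u=0$ $(u\in U)$ read $\mu_U=-P_{UU}^{-1}P_{UJ}\,\mu_J$, with nonnegative coefficients. This identifies the cone.

The sum of the $E_v$--coordinates, $v\in J$, factors through $\pi$ and is positive on every $\mu_w$, $w\in I$. So the substitution is defined on both expansions, and no $\pi(\mu_w)$ has finite order. Thus the characters of $G_{A\cup U,J}$ with all $\chi(\mu_w)\neq1$ are dense. At these characters, repeated use of (T3) gives $Z_{A,I}(c)=Z_J$. This proves the statement on expansions. For dominance use the vector $\pi(y)$.
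\end{proof}

\subsection{The proof of Theorem \ref{th:exact}(a).}
As in \cite{LSz,LNN}, let $q_J$ be the sum of the coefficients $z_c(l)$ over all $l=\sum_vl_vE_v\in L_I$ with $l_v<0$ for every $v\in J$. By inclusion--exclusion,
\[
Q_{A,I}(c)=\sum_{\emptyset\ne J\subset I}(-1)^{|J|+1}q_J .
\]
Put $\Phi_J=Z_J/\prod_{v\in J}(1-\bt^{\lambda_v})$. By Lemma \ref{lem:red} and \eqref{eq:Sexp} we have $q_J=(-1)^{|J|}\CT_\emptyset\Phi_J$. So Lemma \ref{lem:exp} gives
\[
R_{A\cup(I\setminus J),J}(c)=q_J+\sum_{\emptyset\ne S\subset J}(-1)^{|J\setminus S|}\CT_S\Phi_J .
\]
Substitute this into the last expression of Corollary \ref{cor:mob}. \qed

\subsection{The proof of Theorem \ref{th:exact}(b).}
By Lemma \ref{lem:red} we may assume that $J=I$. Fix $S\neq\emptyset$, and let $y$ be as in the definition of dominance. We claim that every exponent $g$ of the $S$--expansion of $Z_{A,I}(c)$ satisfies
\begin{equation}\label{eq:claim}
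\text{the $\mu_v$--coordinate of $g+y$ is nonpositive for all $v\in S$.}
\end{equation}
For $S=I$ this is the hypothesis. Otherwise $|I|\ge2$, and $\tau_{A,I}(c)$ is a polynomial supported in $\sum_v\mu_v-y-\cS$. For $v\in S$, the factor $(1-\bt^{\mu_v})^{-1}$ lowers the $\mu_v$--coordinate by at least one, and the other factors do not change it. This proves \eqref{eq:claim}.

Suppose that $\CT_S\Phi_I\ne0$. By \eqref{eq:Sexp}, some exponent $g$ as above equals $\sum_vl_vE_v$, with $l_v\ge0$ for $v\in S$ and $l_v\le-1$ for $v\notin S$. Put $m_v=l_v+y_v$. Then $m_v>0$ for $v\in S$, and $m_v\le0$ for $v\notin S$. The $\mu_v$--coordinate of $g+y$ is $(Pm)_v$, so \eqref{eq:claim} gives
\[
0\ \ge\ \sum_{v\in S}m_v(Pm)_v=\sum_{v,w\in S}m_vP_{vw}m_w+\sum_{v\in S,\,w\notin S}m_vP_{vw}m_w .
\]
The first sum on the right is positive and the second is nonnegative. This is a contradiction. \qed

\subsection{The proof of Theorems \ref{th:pc} and \ref{th:exact}(c).}
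The expansion of $Z_{A,I}(c)$ at infinity is supported in $g_0-\cS$ for some $g_0$. By (T1), $c+2l$ is dominant for all $l\in L_I$ which lie in $g_0+\sum_vE_v+\cS$. By parts (a) and (b), for these $l$ we have
\[
Q_{A,I}(c+2l)=\nsw_{A\cup I}(c+2l)-\nsw_A(c+2l).
\]
On all of $L_I$ the right hand side is the sum of a quadratic polynomial and a periodic function. Its value at $l=0$ is therefore the periodic constant. This proves Theorem \ref{th:pc}. This value is unchanged by $c\mapsto-c$, so parts (a) and (b) for $-c$ give (c). \qed

\section{Application: plumbed manifolds and other examples}\label{s:appl}

\subsection{}\label{ss:recover}
Let $\cT$ be as in \ref{ss:plumb}. Let $\cL$ be its plumbing link, which has an unknot for each vertex and a positive Hopf clasp for each edge. Then $\mu_v=E_v^*$, the classes $E_v$ have their usual meaning, and $(\emptyset,\cV)$ is a Stieltjes pair. Its cone is the real Lipman cone $\cS'_\R$.

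Take $c=K+2l'$, so that $\sigma_c=[-l']*\sigma_{can}$ on $M(\cT)$. The adjunction formulae give $Z_K-\sum_vE_v=\sum_v(\delta_v-2)E_v^*$, hence $k=\sum_v(\delta_v-1)E_v^*-2l'$. The Conway function of $\cL$ is $\prod_v(t_v-t_v^{-1})^{\delta_v-1}$, by the connected sum formula. So (T5) gives
\[
Z_{\emptyset,\cV}(c)=\bt^{-l'}\prod_v(1-\bt^{E_v^*})^{\delta_v-2}.
\]

Let $A=\cV\setminus I$. By Lemma \ref{lem:red}, the pair $(A,I)$ is Stieltjes and $Q_{A,I}(c)=Q^\cT_I(l')$. By Corollary \ref{cor:mob} we have $\nsw_A=\sum_{\emptyset\ne J\subset A}R_{\emptyset,J}$. If $J$ meets two of the trees $\cT_i$, then $\cL_J$ is split and $R_{\emptyset,J}=0$. Hence
\[
\nsw_A(c)=\sum_i\nsw^{\cT_i}(j_i^*l').
\]
Thus Theorem \ref{th:pc} for $l'=r_h$ is the periodic constant formula of \cite{LNN}.

The expansion of $Z_{\emptyset,\cV}(c)$ at infinity is supported in $Z_K-\sum_vE_v-l'-\cS'_\R$. So Theorem \ref{th:exact} proves the identity of Theorem \ref{th:LNN} whenever
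\[
l'|_I\in(Z_K-r+\cS'_\R)|_I\qquad\text{for some }r\in\textstyle\sum_v[0,1)E_v .
\]
Part (c) for $l'=r_h$ is the duality $\pc(Z_h(\bt_I))=Q_I^\cT(Z_K-r_h)$ of \cite{LNN2}. For $l'=r_h-l'_0$, with $l_0'\in L'\cap\cS'_\R$, it is the twisted duality of \cite{CLMN}.

\subsection{More examples.}
The following two links are not plumbing links.

\begin{example}
Take three Hopf fibres with linking numbers $1$ and framings $-1,-2,-6$. The pair $(\emptyset,\cV)$ is Stieltjes and unimodular, and its graph is a triangle. Put $E=\sum_vE_v$ and $c=E$. The Conway function is $t_1t_2t_3-(t_1t_2t_3)^{-1}$, so
\[
Z_{\emptyset,\cV}(c)=\bt^{-E}\,\frac{1-\bt^{\mu_1+\mu_2+\mu_3}}{\prod_v(1-\bt^{\mu_v})}.
\]
The class $c$ is dominant, with $y=E$. Since every $\mu_v\ge E$, only the monomial $\bt^{-E}$ is counted, and $Q_{\emptyset,\cV}(c)=1$. As $c^2=\sign(X_\cV)=-3$, we get $\sw(M_\cV)=-1$. This agrees with the Casson invariant of $M_\cV=\Sigma(2,3,7)$.
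\end{example}

\begin{example}
Take the Borromean rings with nonzero framings $p_1,p_2,p_3$ of arbitrary signs. For large $|p_v|$ the manifold $M_\cV$ is hyperbolic. The two--component sublinks are split, and (T5) gives
\[
\tau_{\emptyset,\cV}(c)=\bt^{(\lambda_1+\lambda_2+\lambda_3-c)/2}\prod_v(1-\bt^{\mu_v}).
\]
Corollary \ref{cor:mob} and \eqref{eq:rules} compare $M_\cV$ with the three lens spaces $M_{\{v\}}$:
\[
\sw_{\sigma_c}(M_\cV)-\sum_v\sw_{\sigma_c}(M_{\{v\}})=
\begin{cases}\sgn(p_1p_2p_3)&\text{if }c_v\equiv p_v\pmod{2p_v}\text{ for all }v,\\0&\text{otherwise.}\end{cases}
\]
\end{example}

\section{The case of positive first Betti number}

\subsection{Definitions.}
Let $(A,I)$ be a pair such that all the manifolds $M_{A\cup J}$, $J\subset I$, have the same first Betti number $b_1\ge1$. Surgery on a knot of infinite homological order lowers $b_1$. Hence the components of $\cL_I$ are rationally null--homologous in $M_A$, and the classes $\{\mu_v\}_{v\in I}$ are independent in $G$.

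Let $G^0\subset G$ be the preimage of $\Tors H_1(M_A)$. It has rank $|I|$ and contains $\mu_v$ and $\lambda_v$ for all $v\in I$. So the relations $\lambda_v=\sum_w\Lambda_{vw}\mu_w$ define $\Lambda$ again. Its principal minors are nonzero, and $\eta_v=-\sgn\Lambda_{vv}$. We define $\cR_{A,I}$ on $\C[G^0]$ as in \ref{ss:residue}, with $\Tors H_1$ in place of $H_1$. The rules \eqref{eq:rules} remain valid.

The group $G/G^0$ is the free quotient of each $H_1(M_{A\cup J})$. Fix an injective homomorphism $\xi:G/G^0\to\R$. Let $\C[G]_\xi$ be the ring of series on $G$ which have finitely many terms in each set $\{\xi\le\mathrm{const}\}$. For $F\in\C[G]_\xi$ let $F^0\in\C[G^0]$ be the part supported on $G^0$.

By (T2), $\tau_{A\cup J,\emptyset}(c)$ has an expansion in $\C[H_1(M_{A\cup J})]_\xi$. Let $T_{A\cup J}(c)$ be its coefficient of $\bt^0$. By \cite{MT,T2}, this is the Seiberg--Witten invariant of $(M_{A\cup J},\sigma_c)$, up to a sign which does not depend on $c$. We fix this sign by \eqref{eq:tau}. The choice of $\xi$ matters only for $b_1=1$, where it selects the chamber.

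\subsection{}
In this setting there is no Casson--Walker term and no quadratic term.

\begin{thm}\label{th:b1}
For every $c\in\Char$,
\[
\sum_{J\subset I}(-1)^{|I\setminus J|}\,T_{A\cup J}(c)=\cR_{A,I}\big(\tau_{A,I}(c)^0\big).
\]
If $I\neq\emptyset$ and $\Lambda$ satisfies the three Stieltjes conditions, then Theorems \ref{th:pc} and \ref{th:exact}{\rm(a),(b)} hold with $T$, $G^0$ and $\tau^0$ in place of $\nsw$, $G$ and $\tau$.
\end{thm}

\begin{proof}
For $I=\emptyset$ the formula is the definition of $T_A$. Otherwise fix $v\in I$ and $g\in G\setminus G^0$. Add two knots $\cL_w$ and $\cL_{w'}$, with any framings, in the classes $g$ and $g+\mu_v$. Put $I^+=I\cup\{w,w'\}$.

The cycle $\cL_{w'}-\cL_w$ bounds a 2--chain in $M_A$ whose intersection number with $\cL_v$ is one. Intersection with this chain is a homomorphism $G_{A,I^+}\to\Z$ which sends $\mu_v$ to $0$ and $\lambda_v$ to $1$. Moreover, $\mu_v$ has infinite order already in the quotient $G$. Hence $\mu_v$ and $\lambda_v$ are independent in $G_{A,I^+}$, and Lemma \ref{lem:dec} applies to $(A,I^+)$.

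In the resulting identity put $\bt^{\mu_w}=\bt^{\mu_{w'}}=1$. By (T3), each of the three torsions becomes the corresponding torsion without $w$ and $w'$, multiplied by $(1-\bt^g)(1-\bt^{g+\mu_v})$. This factor is a unit of $\C[G]_\xi$. We divide by it and apply the $\C[G^0]$--linear map $F\mapsto F^0$, which commutes with the quotients by $\mu_v$ and by $\lambda_v$. We obtain
\[
\tau_{A,I}^0=\eta_v(1-\bt^{\mu_v})F'+(1-\bt^{\lambda_v})F'',
\]
where $F',F''\in\C[G^0]$ restrict to $\tau^0_{A\cup v,I\setminus v}$ and to $\tau^0_{A,I\setminus v}$. By \eqref{eq:rules},
\[
\cR_{A,I}(\tau^0_{A,I})=\cR_{A\cup v,I\setminus v}(\tau^0_{A\cup v,I\setminus v})-\cR_{A,I\setminus v}(\tau^0_{A,I\setminus v}).
\]
The first statement follows by induction on $|I|$.

For the second statement, note that $\tau^0_{A,I}$ is a polynomial when $I\neq\emptyset$, and that it satisfies (T1) for $g\in G^0$. The instances of (T3) used in Lemma \ref{lem:red} are now identities of polynomials, and they pass to $\tau^0$ by linearity. Finally, $l\mapsto T_{A\cup I}(c+2l)-T_A(c+2l)$ is periodic on $L_I$. Together with the first statement, these are the only inputs of the proofs of Theorems \ref{th:pc} and \ref{th:exact}(a),(b) in section \ref{s:count}.
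\end{proof}

\end{document}
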